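\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{co}{Corollary}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\bar\partial}
\begin{document}

\title{AN ABELIANITY THEOREM FOR COLLAPSING K\"AHLER MANIFOLDS OF NONNEGATIVE RICCI CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the fundamental group of a complete polarized K\"ahler manifold with $\Ric\ge0$ is abelian if it is generated by loops which shrink at infinity, so that Wei's nilpotent examples have no K\"ahler counterpart.
\end{abstract}

1. Let $(M,g,\omega)$ be a complete connected K\"ahler manifold of complex dimension $n$ with $\Ric\ge0$. We call it polarized if it carries a hermitian holomorphic line bundle $L$ whose curvature form $\Theta$ satisfies
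$$
0\le\Theta\le A\omega\quad\text{on }M,\qquad\qquad\Theta>0\quad\text{at some point }p,
$$
for a constant $A$. This is the case if a positive multiple of $[\omega]$ is integral, and in particular if $\omega$ is exact. It is also the case, with $L=K_M^{-1}$, if the Ricci tensor is bounded and is positive at one point.

We write $B_R=B(p,R)$ and $V(R)=\Vol B_R$. The density of a measurable set $S$ at radius $R$ is
$$
D_R(S)=\Vol(S\cap B_R)/V(R).
$$
Let $S_\varepsilon$ be the set of points $x$ such that the loops at $x$ of length less than $\varepsilon$ generate $\pi_1(M,x)$. Let $S'_\varepsilon$ be the set of points at which they generate a subgroup of finite index. We say that $\pi_1(M)$ shrinks at infinity if $M$ is noncompact and $M\setminus S_\varepsilon$ is bounded for every $\varepsilon>0$.

By Milnor \cite{Mi} and Gromov \cite{Gr}, finitely generated subgroups of the fundamental group of a complete Riemannian manifold with $\Ric\ge0$ are virtually nilpotent. Our subject is whether the K\"ahler condition improves this.

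{\bf Abelianity Problem}\\
{\it Is every finitely generated subgroup of the fundamental group of a complete K\"ahler manifold with $\Ric\ge0$ virtually abelian?}

For compact manifolds the answer is positive by Cheeger and Gromoll \cite{CG}; compact singular K\"ahler spaces are treated in \cite{FGSW}. Pan proved virtual abelianity for open Riemannian manifolds with $\Ric\ge0$ whose minimal loops escape sublinearly \cite{P1}, and under conical assumptions on the universal cover \cite{P2}. In general the Riemannian statement is false. For every compact nilmanifold $N$ and large $m$, Wei \cite{We} found a complete metric with $\Ric>0$ on $\mathbb R^m\times N$ in which the fibres $N$ shrink at infinity; see also \cite{Wi}. We know of no earlier result which decides whether this can happen for a K\"ahler metric.

We prove that it cannot. If the fundamental group of a polarized $M$ shrinks at infinity, then it is abelian, and it is enough that the loops be short on a set of positive density. For Wei's type of collapse the polarization is automatic. These statements are Theorem 2 and Corollary 1 of paragraph 5. They do not settle the Problem in full, and paragraph 7 says what is missing.

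In what follows $M$ is polarized, $R\ge1$, and $\Delta=\operatorname{div}\nabla$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $(M,g,L,p)$.

\bigskip
2. Let $E$ be a flat unitary vector bundle of finite positive rank on $M$. We construct a peak section of $L^k\otimes E$ by the usual method (compare \cite{Ti}). As is well known, the $L^2$ estimates are insensitive to a flat twist, so all constants will be independent of $E$ and of its rank.

We need the following case of the H\"ormander--Demailly theorem \cite{De}. Let $W$ be a hermitian holomorphic vector bundle on a complete K\"ahler manifold, with curvature $\beta\otimes\mathrm{Id}$ for a real $(1,1)$-form $\beta$. Let $f$ be a compactly supported smooth $\db$-closed $W$-valued $(0,1)$-form. Suppose that the sum of $\beta$ and the Ricci form is nonnegative everywhere and is at least $\omega$ on the support of $f$. Then $\db u=f$ has a solution with $\int|u|^2\le C(n)\int|f|^2$.

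Choose holomorphic coordinates $z$ centred at $p$ such that $L$ is trivial and $\Theta>0$ near the closed ball $\{|z|\le2\}$. Let $0\le\chi\le1$ be a smooth function supported in $\{|z|<2\}$ and equal to $1$ on $\{|z|\le1\}$. For $0<\delta\le1$ put
$$
\psi_\delta=n\chi\log(|z|^2+\delta).
$$
These functions are uniformly bounded above. They are plurisubharmonic on $\{|z|\le1\}$ and uniformly bounded in $C^2$ on $\{1\le|z|\le2\}$. We can therefore fix $k$ such that, for all $\delta$, the form $k\Theta+i\partial\db\psi_\delta$ is nonnegative on $M$ and is at least $\omega$ on $\{|z|\le2\}$.

On this ball take a holomorphic frame $l$ of $L^k$ with $|l(p)|=1$, and a parallel unit section $e$ of $E$. Apply the theorem to $L^k\otimes E$, with the metric multiplied by $e^{-\psi_\delta}$, and to $f=\db\chi\otimes l\otimes e$. It gives $u_\delta$ with
$$
\db u_\delta=f,\qquad\int_M|u_\delta|^2e^{-\psi_\delta}\le C.
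$$
The sections $\chi\,l\otimes e-u_\delta$ are holomorphic and bounded in $L^2$. Along a sequence $\delta\to0$ they converge locally uniformly to a holomorphic section $s$. By Fatou's lemma $|s-l\otimes e|^2|z|^{-2n}$ is integrable near $p$, which forces $s(p)=l(p)\otimes e(p)$. We have obtained the following.

\begin{lm}
There are $k$ and $C$ such that, for every flat unitary bundle $E$, the bundle $L^k\otimes E$ has a holomorphic section $s$ with $|s(p)|=1$ and $\int_M|s|^2\le C$.
\end{lm}

\bigskip
3. Let $s$ be as in Lemma 1, and put $\sigma=s/|s|$ away from its zero set. There $s$ spans a line in $E$. Let $\Pi$ be the orthogonal projection onto this line. It is a section of the flat bundle $\operatorname{End}E$, on which we use the Hilbert--Schmidt norm. If $\tau$ is the component of $\nabla\sigma$ orthogonal to $\sigma$, then $|\nabla\Pi|^2=2|\tau|^2$. The Bochner formulae for a holomorphic section are
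\begin{align}
\Delta|s|^2&=2|\nabla s|^2-2k(\tr_\omega\Theta)|s|^2,\label{b1}\\
\Delta\log|s|^2&=|\nabla\Pi|^2-2k\tr_\omega\Theta\qquad\text{where }s\ne0.\label{b2}
\end{align}
Put $b=2knA$, so that $0\le2k\tr_\omega\Theta\le b$.

We first bound $s$ from above. By (\ref{b1}), the function $|s|^2e^{\sqrt b\,t}$ is subharmonic on $M\times\mathbb R$. Under $\Ric\ge0$, the value of a nonnegative subharmonic function at the centre of a ball is at most a dimensional constant times its mean over the ball \cite{LS}. Together with the Bishop--Gromov inequality this gives
$$
|s|^2(x)\le\frac{C}{\Vol B(x,1)}\le C(1+r(x))^{2n},\qquad r=d(p,\cdot).
$$
Hence there is $C_0$, independent of $E$, for which
$$
\mu=C_0+n\log(1+r^2)\ \ge\ \log(|s|^2+1).
$$
We have $|\nabla\mu|\le n$, and Laplacian comparison gives $\Delta\mu\le4n^2$ in the weak sense.

For $0<\delta\le1$ define
$$
U_\delta=\mu-\log(|s|^2+\delta),\qquad f_\delta=\frac{|s|^2}{|s|^2+\delta}\,|\nabla\Pi|^2 .
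$$
The function $U_\delta$ is nonnegative and locally Lipschitz, and $f_\delta$ is locally bounded. The function $v\mapsto\log(e^v+\delta)$ is convex with derivative in $(0,1)$, so (\ref{b2}) implies
\begin{equation}
\Delta U_\delta\le a-f_\delta,\qquad a=b+4n^2,\label{sup}
\end{equation}
in the weak sense. As $\delta$ decreases to $0$, $U_\delta$ increases to $U=\mu-\log|s|^2$, and $f_\delta$ increases to $|\nabla\Pi|^2$ almost everywhere.

By (\ref{sup}), $U_\delta+at$ is a nonnegative supersolution of $(\partial_t-\Delta)w=f_\delta$. On any smooth relatively compact domain it dominates the solution with initial value $U_\delta$ and zero boundary values. Exhaust $M$ by such domains, evaluate at $p$, and let $\delta\to0$. With $H_t=H_t(p,\cdot)$ the heat kernel of $M$, monotone convergence yields
$$
\int_MH_t\,U+\int_0^t\!\!\int_MH_{t'}\,|\nabla\Pi|^2\,dt'\le C_0+at .
$$
The lower bound of Li and Yau \cite{LY} gives $H_t\ge c/V(R)$ on $B_R$ for $R^2\le t\le2R^2$. Taking $t=2R^2$ we arrive at the next Lemma.

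\begin{lm}
For every flat unitary bundle $E$ and every $R\ge1$,
$$
\int_{B_R}|\nabla\Pi|^2\le C\,V(R),\qquad\qquad\int_{B_R}U\le C\,R^2\,V(R).
$$
\end{lm}

The zero set of $s$ has real codimension at least two, and $\Pi$ is bounded. Thus Lemma 2 also shows that $\Pi\in W^{1,2}_{\rm loc}$.

\bigskip
4. We now relate energy to holonomy. Let $F$ be a $W^{1,2}_{\rm loc}$ section of a flat unitary bundle, continuous outside a closed set of measure zero. Put
$$
\mathcal M(x)=\sup_{0<\rho\le2}\ \frac1{\Vol B(x,\rho)}\int_{B(x,\rho)}|\nabla F|^2 .
$$
On the universal cover, $F$ becomes an equivariant vector-valued function $\tilde F$. Let $\tilde x$ lie over $x$. We compare means upstairs and downstairs as in the covering lemma of Kapovitch and Wilking \cite{KW}.

Let $\nu$ be the number of preimages of $x$ in $B(\tilde x,2\rho)$, and let $y\in B(x,\rho)$. Lifting a minimal geodesic from $x$ to $y$ gives a bijection between the two fibres which moves points by less than $\rho$. So $y$ has at most $\nu$ preimages in $B(\tilde x,\rho)$ and at least $\nu$ in $B(\tilde x,3\rho)$. For $\rho\le2$ it follows that
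$$
\int_{B(\tilde x,\rho)}|\nabla\tilde F|^2\le\nu\,\Vol B(x,\rho)\,\mathcal M(x)\le\Vol B(\tilde x,3\rho)\,\mathcal M(x)\le3^{2n}\Vol B(\tilde x,\rho)\,\mathcal M(x).
$$

Buser's Poincar\'e inequality \cite{Bu} states that, under $\Ric\ge0$,
$$
\int_B|\tilde F-\tilde F_B|^2\le C(n)\rho^2\int_B|\nabla\tilde F|^2
$$
for every ball $B$ of radius $\rho$, where $\tilde F_B$ is the mean. It applies to each component, so the constant does not depend on the rank. We sum it over dyadic radii, as in \cite{HK}. If $F$ is continuous at $x$, the result is
$$
|\tilde F(\tilde x)-\tilde F_{B(\tilde x,\rho)}|\le C(n)\rho\sqrt{\mathcal M(x)},\qquad\rho\le2,
$$
for every lift $\tilde x$.

Take a loop at $x$ of length less than $\varepsilon\le1$, with holonomy $h$, and lift it to a path from $\tilde x$ to $\tilde x'$. The ball $B(\tilde x',\varepsilon)$ lies in $B(\tilde x,2\varepsilon)$ and has at least $2^{-2n}$ times its volume. By the Poincar\'e inequality, the means of $\tilde F$ over these two balls differ by at most $C(n)\varepsilon\sqrt{\mathcal M(x)}$. Consequently
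$$
|hF(x)-F(x)|\le C(n)\varepsilon\sqrt{\mathcal M(x)} .
$$
Finally, the Vitali covering lemma and volume doubling give
$$
\Vol\{x\in B_R:\mathcal M(x)\ge\lambda\}\le\frac{C(n)}\lambda\int_{B_{3R}}|\nabla F|^2 .
$$
These two inequalities prove the following.

\begin{lm}
Let $0<\varepsilon\le1$ and $\eta>0$. The set of $x\in B_R$ at which some loop of length less than $\varepsilon$ has holonomy $h$ with $|hF(x)-F(x)|\ge\eta$ has volume at most
$$
C(n)\,\frac{\varepsilon^2}{\eta^2}\int_{B_{3R}}|\nabla F|^2 .
$$
\end{lm}

\bigskip
5. By Lemmas 2 and 3, at most points the holonomy of every short loop nearly preserves the line $\Pi$. We choose $E$ so that noncommuting loops cannot do this.

Call a finitely generated group $G$ of Heisenberg type if it has a central element $\gamma$ of infinite order with $[G,G]\subset\langle\gamma\rangle$. Let $q\ge7$ be a prime. The group $G/\langle\gamma^q\rangle$ is finitely generated and nilpotent, hence residually finite. So $G$ has a finite quotient in which $\gamma$ has order $q$. Inducing the characters of the central subgroup generated by $\gamma$ in this quotient, we get finite-dimensional unitary representations $\rho_j$ of $G$ with
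$$
\rho_j(\gamma)=e^{2\pi ij/q}\,\mathrm{Id},\qquad j\in\mathbb Z/q .
$$
If $0<|m|<q$, then $jm$ runs over all residues. At most $q/3+1$ of the $q$-th roots of unity are at distance less than $1$ from $1$. Therefore
\begin{equation}
|e^{2\pi ijm/q}-1|\ge1\quad\text{for at least half of the }j\in\mathbb Z/q .\label{half}
\end{equation}

Next let $P,Q$ be unitary operators with $PQ=\zeta QP$ for a scalar $\zeta$. Let $\Pi$ be the projection onto a unit vector $v$, and suppose that conjugation by each of $P,Q$ moves $\Pi$ by at most $\eta$. For a suitable unit scalar $\alpha$,
$$
|Pv-\alpha v|^2=2-2|\langle Pv,v\rangle|\le2-2|\langle Pv,v\rangle|^2=|P\Pi P^{-1}-\Pi|^2\le\eta^2 .
$$
In the same way $|Qv-\beta v|\le\eta$ for a unit scalar $\beta$. Both $PQv$ and $QPv$ then lie within $2\eta$ of $\alpha\beta v$, and so
\begin{equation}
|\zeta-1|\le4\eta .\label{unc}
\end{equation}

Now let $\phi:\pi_1(M)\to G$ be a homomorphism. Up to conjugation, it is defined on the loops at any base point. Let $N_{\varepsilon,q}$ be the open set of points at which there are two loops of length less than $\varepsilon$ whose images have commutator $\gamma^m$ with $0<|m|<q$. Let $\Pi_j$ be the projection of paragraph 3 for the flat bundle given by $\rho_j\circ\phi$.

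By (\ref{half}) and (\ref{unc}), almost every $x\in N_{\varepsilon,q}$ has the following property for at least half of the $j$: the holonomy of some loop at $x$ of length less than $\varepsilon$ moves $\Pi_j(x)$ by at least $1/4$. For each single $j$ and $\varepsilon\le1$, Lemmas 2 and 3 show that the points of $B_R$ with this property have volume at most $C\varepsilon^2V(R)$. Averaging over $j$ gives $D_R(N_{\varepsilon,q})\le2C\varepsilon^2$. The constant does not depend on $q$, and we may let $q\to\infty$. Since densities never exceed $1$, the restriction on $\varepsilon$ can be dropped. This is our first theorem.

\begin{thm}
Let $M$ be a complete polarized K\"ahler manifold with $\Ric\ge0$, and let $\phi$ be a homomorphism from $\pi_1(M)$ to a group of Heisenberg type. Let $N_\varepsilon$ be the set of points at which there are two loops of length less than $\varepsilon$ with noncommuting images. Then
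$$
D_R(N_\varepsilon)\le C\varepsilon^2\qquad\text{for all }\varepsilon>0,\ R\ge1,
$$
with $C$ independent of $\phi$.
\end{thm}

We apply this to the sets $S_\varepsilon\subset S'_\varepsilon$ of paragraph 1. By completeness, only finitely many classes in $\pi_1(M,x)$ contain loops of length less than $\varepsilon$. So either all the $S'_\varepsilon$ are empty, and there is nothing to estimate, or $\Gamma=\pi_1(M)$ is finitely generated. Assume the latter. Then $\Gamma$ is virtually nilpotent \cite{Mi,Gr}, and in particular residually finite.

Suppose first that $\Gamma$ is not virtually abelian. It has a torsion-free nilpotent nonabelian subgroup $\Gamma_1$ of some finite index $d$. Put $\Gamma_2=[\Gamma_1,\Gamma_1]$ and $\Gamma_3=[\Gamma_1,\Gamma_2]$. The group $\Gamma_2/\Gamma_3$ is infinite. Otherwise all later quotients of the lower central series would be finite, and the torsion-free group $\Gamma_2$ would be trivial.

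Let $K$ be the kernel of a surjection $\Gamma_2\to\Gamma_2/\Gamma_3\to\mathbb Z$. It is normal in $\Gamma_1$, and $G=\Gamma_1/K$ is a nonabelian group of Heisenberg type. In $G$ we have $[u^m,v^m]=[u,v]^{m^2}$, so every subgroup of finite index in $G$ is nonabelian.

Let $M'\to M$ be the $d$-fold covering with group $\Gamma_1$. It is again complete and polarized, with $\Ric\ge0$. Let $x'\in M'$ lie over $x\in S'_\varepsilon$, and let $\Lambda$ be generated by the loops at $x$ of length less than $\varepsilon$. The group $\Lambda\cap\pi_1(M',x')$ has index at most $d$ in $\Lambda$. By Schreier's lemma it is generated by loops at $x'$ of length less than $2d\varepsilon$. It has finite index in $\pi_1(M',x')$, so two of these loops have noncommuting images in $G$. Thus $x'$ belongs to the set $N_{2d\varepsilon}$ of $M'$.

Every point of $B_R$ lifts to the ball of radius $R$ about a fixed lift of $p$, and this ball has volume at most $d\,V(R)$. Theorem 1 for $M'$ now gives $D_R(S'_\varepsilon)\le C\varepsilon^2$.

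Suppose next that $\Gamma$ is merely not abelian. It then has a finite nonabelian quotient, which has an irreducible unitary representation of dimension at least two. No line is invariant under a generating set of this quotient. There are finitely many generating sets, and the space of lines is compact. Hence there is $\eta>0$ such that, for every generating set and every projection of rank one, some generator moves the projection by at least $\eta$. Lemmas 2 and 3, applied to the corresponding flat bundle, give $D_R(S_\varepsilon)\le C\varepsilon^2$.

A complete noncompact manifold with $\Ric\ge0$ has infinite volume \cite{Ya}. So if $\pi_1(M)$ shrinks at infinity, then $D_R(S_\varepsilon)\to1$ as $R\to\infty$, for every $\varepsilon$. We have proved our main result.

\begin{thm}
Let $M$ be a complete polarized K\"ahler manifold with $\Ric\ge0$.
\begin{itemize}
\item[{\bf i)}] If $\varepsilon^{-2}D_R(S'_\varepsilon)$ is unbounded for $\varepsilon>0$, $R\ge1$, then $\pi_1(M)$ is virtually abelian.
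\item[{\bf ii)}] If $\varepsilon^{-2}D_R(S_\varepsilon)$ is unbounded for $\varepsilon>0$, $R\ge1$, then $\pi_1(M)$ is abelian.
\item[{\bf iii)}] In particular, if $\pi_1(M)$ shrinks at infinity, then it is abelian.
\end{itemize}
\end{thm}

Consider finally a complete K\"ahler metric on $\mathbb R^m\times N$, where $m\ge1$ and $N$ is closed and connected. Suppose that the metrics induced on $\{y\}\times N$ tend uniformly to zero, as tensors on $N$, when $|y|\to\infty$. This is the behaviour of Wei's metrics. The fundamental group then shrinks at infinity. Moreover, every class in $H_2(\mathbb R^m\times N;\mathbb Z)$ is represented by cycles of arbitrarily small area. All periods of $\omega$ therefore vanish, so $\omega$ is exact and the manifold is polarized. Theorem 2 applies with no further assumption on the K\"ahler class or on the complex structure.

\begin{co}
If $\mathbb R^m\times N$ carries a complete K\"ahler metric with $\Ric\ge0$ whose restrictions to the fibres $\{y\}\times N$ tend uniformly to zero at infinity, then $\pi_1(N)$ is abelian. In particular, if $N$ is a nilmanifold, it is a torus.
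\end{co}

\bigskip
6. The second inequality of Lemma 2 limits the rate at which a single central loop can shrink, even if the other generators stay long.

Let $s$ be the section of Lemma 1 for a flat bundle $E$, and let $s_0$ be the one for the trivial line bundle. Let $\sigma,U$ and $\sigma_0,U_0$ be the associated objects of paragraph 3. Away from the zeros, $u=\sigma\otimes\sigma_0^{-1}$ is a unit section of $E$.

The form $\langle\nabla s,s\rangle=\partial|s|^2$ is of type $(1,0)$, so its real and imaginary parts have the same length. Hence the component of $\nabla\sigma$ along $\sigma$ has length $\frac12|\nabla\log|s|^2|$. The same holds for $s_0$, and we get
$$
|\nabla u|\le|\nabla\Pi|+n+\tfrac12|\nabla U|+\tfrac12|\nabla U_0| .
$$
For $\lambda\ge1$ put
$$
T=\lambda R^2,\qquad F=\frac{T^2\,u}{(U+T)(U_0+T)} .
$$
Since $U,U_0\ge0$ and $T\ge1$, we have $|F|\le1$ and
$$
|\nabla F|\le|\nabla\Pi|+n+2T\big(|\nabla\log(U+T)|+|\nabla\log(U_0+T)|\big).
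$$

Let $\xi$ be a Lipschitz cut-off function which equals $1$ on $B_{3R}$, vanishes outside $B_{4R}$, and has $|\nabla\xi|\le1/R$. Testing $\Delta U_\delta\le a$ against $\xi^2/(U_\delta+T)$ gives
$$
\int\xi^2|\nabla\log(U_\delta+T)|^2\le4\int|\nabla\xi|^2+\frac{2a}T\int\xi^2\le\frac{C\,V(R)}{R^2}.
$$
By Fatou's lemma the same bound holds for $U$, and likewise for $U_0$. With Lemma 2 we conclude that
$$
\int_{B_{3R}}|\nabla F|^2\le C\lambda^2R^2\,V(R).
$$
As for $\Pi$, the section $F$ belongs to $W^{1,2}_{\rm loc}$ across the zero sets.

By Lemma 2, the set on which $U>T$ or $U_0>T$ has density at most $C/\lambda$ at radius $R$. Outside it $|F|\ge1/4$. There, a loop whose holonomy is a scalar $\zeta$ with $|\zeta-1|\ge1$ moves $F$ by at least $1/4$. Let $0<\varepsilon\le1$, and apply Lemma 3 with $\varepsilon/R$ in place of $\varepsilon$. The points which carry such a loop of length less than $\varepsilon/R$ have density at most
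$$
C\varepsilon^2\lambda^2+C/\lambda .
$$
We take $\lambda=\varepsilon^{-2/3}$ and use the bundles given by $\rho_j\circ\phi$. Averaging over $j$ by means of (\ref{half}) and letting $q\to\infty$, as in paragraph 5, we obtain the following.

\begin{thm}
Let $M$ and $\phi$ be as in Theorem 1. Let $Z_\ell$ be the set of points at which some loop of length less than $\ell$ is mapped by $\phi$ to a nonzero power of $\gamma$. Then
$$
D_R(Z_{\varepsilon/R})\le C\varepsilon^{2/3}\qquad\text{for all }0<\varepsilon\le1,\ R\ge1 .
$$
\end{thm}

The group $G=\mathbb Z=\langle\gamma\rangle$ is allowed here. If $M$ is noncompact, then $B_R\setminus B_{R/2}$ contains a ball of radius $R/4$, so its density is at least a dimensional constant. Hence, given a class in $H^1(M;\mathbb Z)$, the points of $M$ cannot all carry loops of length $o(1/r)$ on which the class is nonzero. This too distinguishes the K\"ahler case. In the Riemannian examples of Pan and Wei \cite{PW} on $\mathbb R^m\times S^1$, the circle can shrink like any negative power of $r$, provided that $m$ is large.

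\bigskip
7. Two things separate these results from a solution of the Abelianity Problem. First, the proof needs the line bundle $L$, and we have no substitute for it when the K\"ahler class is arbitrary. Second, a deck transformation may act like a screw motion, with small displacement only near a thin set.

By Theorems 1 and 3, a polarized example with nonabelian fundamental group of Heisenberg type would have to satisfy two conditions on all but a small fraction of every large ball. The longer of any two noncommuting loops would have length bounded below, and the loops representing nontrivial commutators would have length at least of order $1/R$. We do not know whether such a manifold exists, nor whether the rate $1/R$ in Theorem 3 is optimal.

\end{document}
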